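\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Gc}{\mathcal G_c}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\boldsymbol b}

\title{A short derivation of classic dynamic fracture from a cohesive peridynamic model: the notched plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipton and Jha showed, under hypotheses on the zone of failed bonds, that a cohesive peridynamic evolution in a notched plate converges to plane elastodynamics with a traction free crack. They also obtained the kinetic relation for the crack tip in the limit. We give a short, self-contained proof under weaker hypotheses. Concavity of the potential bounds the force on all bonds at once, and Plancherel's theorem supplies compactness. The theory of functions of bounded deformation is not needed.
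\end{abstract}

\section{Introduction}

A brittle solid breaks when the forces that hold neighboring points together are exhausted. Peridynamics \cite{Silling} builds this mechanism into the equation of motion,
\[
\rho\ddot u(x,t)=\int_{|y-x|<\ep}f(y,x)\,dy+\bb(x,t).
\]
Here $u$ is the displacement, $\rho$ the density, $\bb$ the body force and $\ep$ the horizon. In the cohesive model of Lipton \cite{L14,L16} the pair force $f$ grows linearly with the strain at first, then softens and finally vanishes. No law of crack growth is imposed, so one asks which law appears as $\ep\to0$.

It was shown in \cite{L14,L16} that the limit has finite Griffith energy and solves the wave equation away from the cracks. For a plate with one edge notch, Lipton and Jha \cite{LJ} went on to describe the coupling between the crack and the elastic field. Under hypotheses on the failed bonds they identified the limit crack with the jump set of the limit displacement, and they obtained:
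\begin{itemize}
\item the equations of linear elastodynamics off the crack;
\item vanishing traction on both faces of the crack;
\item a power balance around the tip, which yields the kinetic relation.
\end{itemize}
The first two items were developed further in \cite{LJ21}, which also treats boundary tractions, and the third in \cite{JL20}. A model with irreversible damage is considered in \cite{LB}. The convergence proofs in \cite{LJ,LJ21} rely on the compactness theory of \cite{L16} in the space $SBD$ of special functions of bounded deformation.

In this paper we prove the main result of \cite{LJ}, which consists of Propositions 2--7 there, without using any lemma from these works. Four observations shorten the argument.
\begin{enumerate}
\item The square of the force in a bond is bounded by a multiple of its energy, whether or not the bond has softened. One weak limit in $L^2$ then gives the wave equation and all the traction conditions together.
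\item This limit can be identified in the interior of the two halves of the plate. There the energy is comparable to a quadratic form, and the Fourier transform applies. The limit displacement is $H^1$ on each half, so its jump is a difference of ordinary traces.
\item The nonlocal power balance is the equation of motion tested with the velocity times an indicator function.
\item The nonlocal energy flux is exactly a contour integral, whose limit follows by bounded convergence.
\end{enumerate}
Beyond elementary analysis we use only Plancherel's theorem, Korn's inequality and Sobolev traces.

Several of the devices are borrowed. The energy estimate and the linearization of the force follow \cite{L16}. Detecting the jump through the nonlocal dilatation, and finding the toughness on the side of the contour that crosses the crack, are ideas of \cite{LJ}. Fourier symbols of linear peridynamic operators were studied by Du and Zhou \cite{DZ}. Our compactness step is an interior $L^2$ case of results going back to \cite{BBM,Mengesha}; see also \cite{DMT}. Writing a pair interaction as a flux through the points of the connecting segment is due to Noll \cite{Noll} and, in peridynamics, to Lehoucq and Silling \cite{LS}. For peridynamic energy balance see \cite{SL}.

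Sections \ref{s:model} and \ref{s:const} introduce the model and its material constants. Section \ref{s:results} states the hypotheses and results. Estimates and compactness are established in sections \ref{s:exist} and \ref{s:compact}. The jump set is found in section \ref{s:jump} and the momentum balance in section \ref{s:mom}. Sections \ref{s:power} and \ref{s:tip} treat the power balance. Section \ref{s:compare} checks that our statements contain those of \cite{LJ}, and section \ref{s:concl} concludes.

\section{Nonlocal dynamics}\label{s:model}

The specimen $D$ is the open rectangle $(0,a)\times(-b/2,b/2)$ with a closed notch removed. The notch has positive width, runs from the left edge along the axis $x_2=0$, and ends in a semicircle with tip $(\ell_*,0)$. The halves $D^\pm=D\cap\{\pm x_2>0\}$ are Lipschitz domains. For $\ell_*\le l\le a$ we put $K(l)=[\ell_*,l]\times\{0\}$.

\subsection{Bonds and the cohesive potential}

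Let $B$ be the unit disk. For $x\in\R^2$ and $\xi\in B\setminus\{0\}$ we always write
\[
y=x+\ep\xi,\qquad r=\ep|\xi|,\qquad e=\xi/|\xi|,\qquad
Q^\ep w(x,\xi)=\frac{w(y)-w(x)}{r}\cdot e .
\]
Fields on $D$ are extended by zero. The pair $(x,\xi)$ is a \emph{bond} if the segment $[x,y]$ lies in $D$, and we identify it with this segment. The strain $S^\ep$ of the displacement $u^\ep$ is $Q^\ep u^\ep$ on bonds and zero otherwise.

The influence function $J\ge0$ is bounded, with $M=\int_0^1s^2J(s)\,ds>0$. It defines the measure
\[
dm=\pi^{-1}|\xi|J(|\xi|)\,d\xi\quad\text{on }B,\qquad\text{for which}\quad\int_B|\xi|^{-2}\,dm<\infty .
\]
The symbol $\iint$ and the space $L^2(D\times B)$ refer to $dx\,dm$.

The potential $h$ is smooth and concave on $[0,\infty)$, with $h(0)=0$ and $h(z)=C^+>0$ for $z\ge(r^+)^2$. Let $r^c\in(0,r^+)$ be the inflection point of $s\mapsto h(s^2)$, and set $S_c=r^c/\sqrt r$ and $S_+=r^+/\sqrt r$. A bond is \emph{subcritical} if $|S^\ep|\le S_c$, and it has \emph{failed} if $S^\ep\ge S_+$. Its energy and force are
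\[
\Phi^\ep=\frac{h(r|S^\ep|^2)}{r},\qquad \tau^\ep=2h'(r|S^\ep|^2)\,S^\ep .
\]
On a failed bond $\Phi^\ep=C^+/r$ and $\tau^\ep=0$.

\subsection{Equation of motion}

The kinetic and potential energy densities are $T^\ep=\rho|\dot u^\ep|^2/2$ and $W^\ep=\int_B\Phi^\ep\,dm$. In the variable $\xi$ the initial value problem of \cite{LJ} reads
\begin{equation}\label{motion}
\rho\ddot u^\ep=2\int_B\frac{\tau^\ep e}{r}\,dm+\bb\quad\text{on }D\times[0,T],\qquad u^\ep(0)=u_0,\quad\dot u^\ep(0)=v_0 .
\end{equation}
Reversal of a bond, $(x,\xi)\mapsto(y,-\xi)$, preserves $dx\,dm$, $Q^\ep w$ and $\tau^\ep$. So the equation is equivalent to
\begin{equation}\label{weak}
\rho\int_D\ddot u^\ep\cdot w\,dx+\iint\tau^\ep\,Q^\ep w=\int_D\bb\cdot w\,dx\qquad\text{for all }w\in L^2(D;\R^2).
\end{equation}
Let $\dot L^2$ be the space of square integrable fields orthogonal to rigid motions. We take $u_0,v_0,\bb(t)\in\dot L^2$ and $\bb\in C([0,T];L^\infty)$. This includes the opposite layers of body force on the top and bottom of the plate used in \cite{LJ}. We assume throughout that
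\begin{equation}\label{standing}
\sup_\ep\int_DW^\ep(x,0)\,dx<\infty,\qquad \sup_{\ep,t}\|u^\ep(t)\|_{L^\infty(D)}<\infty .
\end{equation}
The second bound is assumed in \cite{LJ}. The first holds, for instance, if $u_0\in H^1(D)$, and it enters \cite{LJ} through the energy estimate of \cite{L16}. Constants $C$ are independent of $\ep$ and $t$.

\section{Fracture toughness and elastic moduli}\label{s:const}

Define the elasticity tensor, acting on symmetric matrices $F$, and the toughness by
\begin{align}
\CC F&=2h'(0)\int_B(Fe\cdot e)\,e\otimes e\,dm=2\mu F+\lambda(\operatorname{tr}F)I,\qquad\mu=\lambda=\tfrac12Mh'(0),\label{moduli}\\
\Gc&=C^+\int_B|e_2|\,dm=\frac4\pi C^+M .\label{tough}
\end{align}
The integrals are evaluated in polar coordinates, which also give $\int_Be\otimes e\,dm=MI$. For the displacement $Fx$ the density $W^\ep$ tends to $\frac12\CC F:F$. This is the property that defines the moduli in \cite{LJ}, where the factor $\frac12$ in \eqref{moduli} is printed as $\frac14$.

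\section{The crack and the elastic field in the local limit}\label{s:results}

The crack center line of the nonlocal evolution is $C^\ep(t)=K(\ell^\ep(t))$, where $\ell_*\le\ell^\ep(t)\le a$. The following hypotheses say that softening is confined to its vicinity, that bonds across it fail, and that the crack is open. They are imposed for all $t\in[0,T]$.

\begin{hypothesis}\label{h1}
There are numbers $\eta_\ep\to0$ such that every bond with $\operatorname{dist}(x,C^\ep(t))>\eta_\ep$ is subcritical. All bonds satisfy $S^\ep\ge-S_c$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
There are numbers $0\le\kappa_\ep=o(\ep^{5/4})$ such that every bond that meets $C^\ep(t)$ and has $|y_2-x_2|\ge\kappa_\ep$ has failed.
\end{hypothesis}

\begin{hypothesis}\label{h3}
For each $t$ and $\beta>0$ there is $\alpha>0$ such that, for small $\ep$,
\[
\int_BS^\ep\,dm\ge\frac\alpha\ep\qquad\text{when }\ell_*+\beta<x_1<\ell^\ep(t)-\beta,\quad|x_2|<\ep/2 .
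\]
\end{hypothesis}

The setting of \cite{LJ} is the case $\eta_\ep=\ep$ and $\kappa_\ep=0$, with $\alpha$ independent of $\beta$. The reason for allowing more is explained in section \ref{s:compare}.

\begin{proposition}\label{p:conv}
Assume Hypothesis \ref{h1}. Every sequence of horizons tending to zero has a subsequence $\ep=\ep_n$ along which
\[
u^\ep\to u^0\ \text{in }C([0,T];\dot L^2),\quad
\dot u^\ep\rightharpoonup\dot u^0\ \text{in }L^2(0,T;\dot L^2),\quad
\ddot u^\ep\rightharpoonup\ddot u^0\ \text{in }L^2(0,T;H^1(D)').
\]
Moreover $\|u^0(t)\|_{H^1(D^\pm)}\le C$ for every $t$.
\end{proposition}

All further limits are taken along this subsequence. We write $\E w$ for the symmetric gradient computed on $D^+\cup D^-$, and $[w]$ for the upper trace minus the lower trace on the axis.

\begin{proposition}\label{p:jump}
Assume Hypotheses \ref{h1} and \ref{h3}. For every $t$ the limit $\ell^0(t)=\lim\ell^\ep(t)$ exists. The jump set of $u^0(t)$ coincides with $C^0(t)=K(\ell^0(t))$ up to a set of length zero. In particular its length is $\ell^0(t)-\ell_*$.
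\end{proposition}

\begin{proposition}\label{p:mom}
Assume Hypotheses \ref{h1}--\ref{h3}. Let $t\in[0,T]$ and $w\in H^1(D\setminus K(l);\R^2)$, where $l=\ell_*$ or $\ell_*<l<\ell^0(t)$. Then $s\mapsto\int_Du^0(s)\cdot w\,dx$ is of class $C^2$ near $t$. Its second derivative $\langle\ddot u^0(t),w\rangle$ is the limit of $\int_D\ddot u^\ep(t)\cdot w\,dx$, and
\begin{equation}\label{momentum}
\rho\langle\ddot u^0(t),w\rangle=-\int_D\CC\E u^0(t):\E w\,dx+\int_D\bb(t)\cdot w\,dx .
\end{equation}
\end{proposition}

Thus $\ddot u^0(t)$ is a bounded functional on each of these spaces. The test fields are free on $\partial D$ and may jump across $K(l)$. So \eqref{momentum} is the weak form of
\[
\rho\ddot u^0=\operatorname{div}\CC\E u^0+\bb\ \text{ in }D\setminus C^0(t),\qquad
\CC\E u^0n=0\ \text{ on }\partial D\text{ and on both faces of }C^0(t).
\]

We turn to the tip. For $0<\delta'\le\delta$ and $\ep\ge0$ let
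\[
P^\ep(t)=(\ell^\ep(t)-\delta,\ell^\ep(t)+\delta)\times(-\delta',\delta'),
\]
with boundary $\Gamma^\ep$ and outer normal $n$. We consider rectangles whose closure lies in $D$, away from the support of $\bb$. The integral of an $L^1$ density over a vertical side means the value, at a Lebesgue point in $x_1$, of its integral over $|x_2|<\delta'$. For a bounded density that is continuous off the axis this is the ordinary line integral.

Let $\chi$ be the indicator function of $P^\ep(t)$. The power leaving $P^\ep(t)$ through the bonds is
\begin{equation}\label{flux}
E^\ep=\iint p^\ep\,\frac{\chi(y)-\chi(x)}r,\qquad p^\ep=\tau^\ep\,\frac{\dot u^\ep(x)+\dot u^\ep(y)}2\cdot e .
\end{equation}

\begin{proposition}\label{p:power}
At every time at which $V^\ep=\dot\ell^\ep(t)$ and the contour integral below are defined,
\begin{equation}\label{power}
\frac d{dt}\int_{P^\ep(t)}(T^\ep+W^\ep)\,dx=V^\ep\int_{\Gamma^\ep}(T^\ep+W^\ep)\,n_1\,ds-E^\ep .
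\end{equation}
\end{proposition}

As in \cite{LJ}, the limit of \eqref{power} requires stronger convergence away from the tip. Call a bond \emph{regular} if its distance from $C^\ep(t)$ exceeds $\kappa_\ep$.

\begin{hypothesis}\label{h4}
At the time $t$ considered, the terms of \eqref{power} are defined and $V^\ep\to V$. For $x$ in a neighborhood $U$ of $\Gamma^0$, the velocities $\dot u^\ep$ and the strains of regular bonds are bounded uniformly in $\ep$. For $x$ in compact subsets of $U\setminus\{x_2=0\}$ we have $\dot u^\ep\to\dot u^0$ and $S^\ep\to\E u^0e\cdot e$ uniformly, and the limits are continuous there.
\end{hypothesis}

\begin{proposition}\label{p:tip}
Assume Hypotheses \ref{h1}--\ref{h4}. Put $T^0=\rho|\dot u^0|^2/2$, $W^0=\frac12\CC\E u^0:\E u^0$ and $A=\int_{\Gamma^0}(T^0+W^0)n_1\,ds$. Then
\begin{equation}\label{twolimits}
\int_{\Gamma^\ep}(T^\ep+W^\ep)\,n_1\,ds\to A-\Gc,\qquad E^\ep\to-\int_{\Gamma^0}\CC\E u^0n\cdot\dot u^0\,ds ,
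\end{equation}
and therefore
\begin{equation}\label{limitpower}
\lim_{\ep\to0}\frac d{dt}\int_{P^\ep(t)}(T^\ep+W^\ep)\,dx=\int_{\Gamma^0}\CC\E u^0n\cdot\dot u^0\,ds-\Gc V+AV .
\end{equation}
\end{proposition}

If $N$ bounds $T^0+W^0$ on the vertical sides, then $|A|\le4N\delta'\le4N\delta$. Thus $AV$ is the term written $O(\delta)$ in \cite{LJ}, where the implied constant is also such a bound. Now shrink the rectangles to the tip so that $N\delta'\to0$. This is automatic if $N$ stays bounded. At a singular tip it is arranged by choosing $\delta'$ small for each $\delta$, as in \cite[Ch.~5]{Freund}. If the limiting rate of change of internal energy on the left of \eqref{limitpower} is zero, we obtain the kinetic relation
\begin{equation}\label{kinetic}
\Gc V=\lim_{\delta\to0}\int_{\Gamma^0}\CC\E u^0n\cdot\dot u^0\,ds .
\end{equation}
As in \cite{LJ}, one may then insert the classical value of this flux for a mode I tip field with stress intensity factor $K_I$ \cite[Ch.~5]{Freund}. For $V>0$ this gives
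\[
\Gc=\frac{V^2\alpha_lK_I^2}{2\mu c_s^2\,\big(4\alpha_s\alpha_l-(1+\alpha_s^2)^2\big)},\qquad\alpha_{s,l}=\big(1-V^2/c_{s,l}^2\big)^{1/2},
\]
where $c_s$ and $c_l$ are the shear and longitudinal wave speeds.

\section{Existence of the nonlocal evolution and energy estimates}\label{s:exist}

For fixed $\ep$ the operator $Q^\ep:L^2(D)\to L^2(D\times B)$ is bounded, because $\int_Br^{-2}dm<\infty$. The derivative of the force with respect to the strain is $2h'(z)+4zh''(z)$ at $z=r|S^\ep|^2$, which is bounded. So \eqref{motion} is an ordinary differential equation in $L^2$ with a globally Lipschitz right side, and it has a unique solution in $C^2([0,T];L^2)$. Since $Q^\ep w=0$ on bonds when $w$ is rigid, the solution stays in $\dot L^2$.

The same two facts show that $W^\ep\in C^1([0,T];L^1)$, with
\begin{equation}\label{Wdot}
\dot W^\ep=\int_B\tau^\ep\,Q^\ep\dot u^\ep\,dm .
\end{equation}
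Taking $w=\dot u^\ep$ in \eqref{weak} gives $\frac d{dt}\int_D(T^\ep+W^\ep)\,dx=\int_D\bb\cdot\dot u^\ep\,dx$. By Gronwall's inequality and \eqref{standing},
\begin{equation}\label{energy}
\|\dot u^\ep(t)\|_{L^2}^2+\iint\Phi^\ep(t)\le C .
\end{equation}

We shall use three pointwise inequalities:
\begin{align}
|\tau^\ep|^2&\le4h'(0)\,\Phi^\ep\le C/r&&\text{on all bonds},\label{a}\\
|\tau^\ep-2h'(0)S^\ep|&\le C\sqrt\ep\,|S^\ep|^2&&\text{on all bonds},\label{b}\\
|S^\ep|^2&\le C\,\Phi^\ep&&\text{on subcritical bonds}.\label{c}
\end{align}
Indeed, concavity gives $0\le h'(z)\le h'(0)$ and $zh'(z)\le h(z)\le C^+$, which proves \eqref{a}. Since $h'$ is bounded and Lipschitz, $|h'(z)-h'(0)|\le C\sqrt z$, which proves \eqref{b}. Finally \eqref{c} holds because $h$ lies above its chord on $[0,(r^c)^2]$.

In particular, \eqref{energy} and \eqref{a} give the basic estimate
\begin{equation}\label{force}
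\|\tau^\ep(t)\|_{L^2(D\times B)}\le C .
\end{equation}

\section{Compactness and the limit of the bond force}\label{s:compact}

\begin{lemma}\label{l:fourier}
For $w\in L^2(\R^2;\R^2)$ with Fourier transform $\hat w$,
\[
\int_{\R^2}\min(|k|^2,\ep^{-2})\,|\hat w(k)|^2\,dk\le C\int_{\R^2}\int_B|Q^\ep w|^2\,dm\,dx .
\]
\end{lemma}

\begin{proof}
Apply Plancherel's theorem in $x$, put $q=\ep k$, and split $\hat w(k)$ into real and imaginary parts. It then suffices to find $c>0$ such that
\[
\int_B\frac{1-\cos(q\cdot\xi)}{|\xi|^2}\,(v\cdot e)^2\,dm\ge c\min(|q|^2,1)\qquad\text{for }q,v\in\R^2,\ |v|=1 .
\]
For $|q|\le1$ the left side is at least
\[
\frac14\int_B(q\cdot e)^2(v\cdot e)^2\,dm=\frac M{16}\big(|q|^2+2(q\cdot v)^2\big).
\]
For $|q|\ge1$ it is positive and continuous in $(q,v)$. As $|q|\to\infty$ it tends to $\frac12\int_B|\xi|^{-2}dm>0$, uniformly in $v$, by the Riemann--Lebesgue lemma.
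\end{proof}

We now prove the convergences in Proposition \ref{p:conv}. Let $\varphi\in C_c^\infty(D)$. Suppose its support is farther than $\ep$ from $\partial D$ and farther than $\eta_\ep$ from $C^\ep(t)$. Then
\[
Q^\ep(\varphi u^\ep)=\varphi(x)S^\ep+\frac{\varphi(y)-\varphi(x)}r\,u^\ep(y)\cdot e ,
\]
and the first term involves only subcritical bonds. So \eqref{c}, \eqref{energy}, \eqref{standing} and Lemma \ref{l:fourier} give
\begin{equation}\label{cutoff}
\int_{\R^2}\min(|k|^2,\ep^{-2})\,\big|\widehat{\varphi u^\ep(t)}\big|^2\,dk\le C_\varphi .
\end{equation}

For $\varphi\in C_c^\infty(D^+\cup D^-)$ this applies to all $t$ once $\ep$ is small. Fix $t$ and a sequence $\ep\to0$. Along a subsequence on which $\varphi u^\ep(t)$ converges weakly, its Fourier transforms converge pointwise and boundedly. By \eqref{cutoff} their squares have integral at most $C_\varphi(R^{-2}+\ep^2)$ over $|k|>R$. Hence the convergence is strong in $L^2$. Thus the sequence $u^\ep(t)$ is precompact in $L^2_{\rm loc}(D^+\cup D^-)$, and by the $L^\infty$ bound also in $L^2(D)$. By \eqref{energy} the maps $t\mapsto u^\ep(t)\in L^2$ are uniformly Lipschitz. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([0,T];\dot L^2)$.

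Next, if $w\in H^1(D\setminus K(l))$, then on almost every bond that misses $K(l)$,
\begin{equation}\label{segment}
Q^\ep w=\int_0^1\E w(x+\theta\ep\xi)\,e\cdot e\,d\theta .
\end{equation}
The right side has norm at most $C\|\E w\|_{L^2}$ in $L^2(D\times B)$. No bond meets $K(\ell_*)$, so \eqref{weak} and \eqref{force} give $\|\ddot u^\ep(t)\|_{H^1(D)'}\le C$. The sequences $\dot u^\ep$ and $\ddot u^\ep$ are therefore bounded in the spaces named in Proposition \ref{p:conv}. They converge as distributions in time, so they converge weakly.

The next lemma completes the proof of Proposition \ref{p:conv} and identifies the limit force.

\begin{lemma}\label{l:limit}
Let $t_\ep\to t$ in $[0,T]$ and put $l^-=\liminf\ell^\ep(t_\ep)$. Then $u^0(t)\in H^1_{\rm loc}(D\setminus K(l^-))$, $\|u^0(t)\|_{H^1(D^\pm)}\le C$, and
\begin{equation}\label{weakforce}
\tau^\ep(t_\ep)\rightharpoonup2h'(0)\,\E u^0(t)e\cdot e\qquad\text{in }L^2(D\times B).
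\end{equation}
\end{lemma}

\begin{proof}
We have $u^\ep(t_\ep)\to u^0(t)$ in $L^2$. Let $\varphi\in C_c^\infty(D\setminus K(l^-))$. Then \eqref{cutoff} holds at the times $t_\ep$ along a subsequence with $\ell^\ep(t_\ep)\to l^-$. In the limit it gives $\varphi u^0(t)\in H^1(\R^2)$, which is the first claim.

For any $\psi\in C_c^\infty(D)$ and small $\ep$, a translation of $x$ gives
\begin{equation}\label{parts}
\int_DS^\ep(t_\ep)\,\psi\,dx=\int_D(u^\ep(t_\ep)\cdot e)\,\frac{\psi(x-\ep\xi)-\psi(x)}r\,dx
\longrightarrow-\int_D(u^0(t)\cdot e)(e\cdot\nabla\psi)\,dx
\end{equation}
uniformly in $\xi$. Suppose that $\psi$ is supported in $D^+\cup D^-$. Then the limit equals $\int_D(\E u^0(t)e\cdot e)\psi\,dx$. Also $\iint|\psi|\,|\tau^\ep-2h'(0)S^\ep|=O(\sqrt\ep)$, by \eqref{b}, \eqref{c} and \eqref{energy}. Products of such $\psi$ with bounded functions of $\xi$ therefore identify every weak limit point of the bounded sequence $\tau^\ep(t_\ep)$ with the right side of \eqref{weakforce}. This proves \eqref{weakforce}.

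Since $\int_B(Fe\cdot e)^2dm\ge M|F|^2/2$ for symmetric $F$, it follows from \eqref{force} that $\|\E u^0(t)\|_{L^2(D)}\le C$. Korn's inequality \cite{Ciarlet} states that on a bounded Lipschitz domain a field $w\in L^2$ with $\E w\in L^2$ belongs to $H^1$, with $\|w\|_{H^1}\le C(\|w\|_{L^2}+\|\E w\|_{L^2})$. Applying it on $D^\pm$ gives the remaining claim.
\end{proof}

\section{The crack set is the jump set}\label{s:jump}

We prove Proposition \ref{p:jump}. Fix $t$, put $l^+=\limsup\ell^\ep(t)$, and work along a subsequence attaining this value. Let $\beta>0$ and
\[
\psi(x)=\varphi(x_1)\zeta(x_2/\sigma),\qquad 0\le\varphi\in C_c^\infty(\ell_*+\beta,l^+-2\beta),\quad0\le\zeta\in C_c^\infty(-1,1),
\]
with $\zeta(0)=1$ and $\sigma$ small. On the strip $|x_2|<\ep/2$ we use Hypothesis \ref{h3}. Elsewhere we use that the negative part of $S^\ep$ is bounded in $L^2(D\times B)$, by Hypothesis \ref{h1}, \eqref{c} and \eqref{energy}. This gives
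\[
\iint S^\ep\psi\ge\frac\alpha\ep\int_{|x_2|<\ep/2}\psi\,dx-C\|\psi\|_{L^2}.
\]
By \eqref{parts} the left side tends to $-M\int_Du^0\cdot\nabla\psi\,dx$. Integrating by parts on $D^\pm$ we obtain
\[
M\int[u_2^0]\,\varphi\,dx_1+M\int_D\psi\operatorname{tr}\E u^0\,dx\ge\alpha\int\varphi\,dx_1-C\|\psi\|_{L^2}.
\]
As $\sigma\to0$ both terms containing $\psi$ vanish. Since $\varphi$ and $\beta$ are arbitrary, $[u_2^0(t)]>0$ almost everywhere on $(\ell_*,l^+)$.

On the other hand, let $t_\ep\to t$. Lemma \ref{l:limit} shows that $[u^0(t)]=0$ almost everywhere on $(l^-,a)$. Hence, along the full sequence $\ep_n$,
\begin{equation}\label{lsc}
\limsup\ell^\ep(t)\le\liminf\ell^\ep(t_\ep).
\end{equation}
The choice $t_\ep=t$ shows that $\ell^0(t)$ exists. It also shows that, up to a null set, the traces differ exactly on $C^0(t)$. For a field that is $H^1$ on each half, the jump set is the set where the traces differ, again up to length zero. \qed

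\section{Convergence to elastodynamics with a traction free crack}\label{s:mom}

We prove Proposition \ref{p:mom}. There is a compact interval $I$, a neighborhood of $t$ in $[0,T]$, such that $\ell^\ep\ge l$ on $I$ for all small $\ep$. This is trivial for $l=\ell_*$. For $l<\ell^0(t)$ its failure would give times $t_\ep\to t$ violating \eqref{lsc}. Take any $s_\ep\to s$ in $I$, and split the bond integral in \eqref{weak} at time $s_\ep$ into two parts.

\emph{Bonds that miss $K(l)$.} The indicator function of these bonds tends to $1$ almost everywhere in $D\times B$. The right side of \eqref{segment} tends to $\E we\cdot e$ strongly in $L^2(D\times B)$, by continuity of translations. So does its product with the indicator function. By \eqref{weakforce} and \eqref{moduli}, this part tends to
\[
2h'(0)\iint(\E u^0(s)e\cdot e)(\E we\cdot e)=\int_D\CC\E u^0(s):\E w\,dx .
\]

\emph{Bonds that meet $K(l)$.} By Hypothesis \ref{h2} they carry no force unless $\ep|\xi_2|<\kappa_\ep$. In that case both ends lie within $\kappa_\ep$ of the axis. Extend $w|_{D^\pm}$ to $H^1(\R^2)$ and use the trace inequality on horizontal lines. This gives $\int_{|x_2|\le\kappa_\ep}|w|\,dx\le C_w\kappa_\ep$. Since $|\tau^\ep|\le Cr^{-1/2}$, this part is at most
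\[
C_w\kappa_\ep\int_{\{\ep|\xi_2|<\kappa_\ep\}}r^{-3/2}\,dm
\le C_w\kappa_\ep\ep^{-3/2}\int_{B\cap\{\ep|\xi_2|<\kappa_\ep\}}|\xi_1|^{-1/2}\,d\xi
\le C_w\kappa_\ep^2\ep^{-5/2}\to0 .
\]

So $\rho\int_D\ddot u^\ep(s_\ep)\cdot w\,dx$ tends to the right side of \eqref{momentum} at time $s$. Because this holds for every convergent sequence $s_\ep$ in $I$, the limit is continuous in $s$ and the convergence is uniform on $I$. The functions $\int_Du^\ep\cdot w\,dx$ also converge uniformly, so they converge in $C^2(I)$. \qed

\section{Power balance around the tip for the nonlocal model}\label{s:power}

We prove Proposition \ref{p:power}. Take $w=\chi\dot u^\ep$ in \eqref{weak} and use the identity
\[
\tau^\ep Q^\ep(\chi\dot u^\ep)=\frac{\chi(x)+\chi(y)}2\,\tau^\ep Q^\ep\dot u^\ep+p^\ep\,\frac{\chi(y)-\chi(x)}r .
\]
By reversal of bonds and \eqref{Wdot}, the first term on the right integrates to $\int_{P^\ep}\dot W^\ep dx$. The second integrates to $E^\ep$. Since $\bb=0$ on $P^\ep$,
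\[
\int_{P^\ep(t)}(\dot T^\ep+\dot W^\ep)\,dx=-E^\ep .
\]

It remains to account for the motion of the rectangle. Put
\[
G^\ep(x_1)=\int_{-\delta'}^{\delta'}(T^\ep+W^\ep)(x_1,x_2,t)\,dx_2 .
\]
Since $T^\ep+W^\ep\in C^1([0,T];L^1)$, the energy in $P^\ep$ changes between the times $t$ and $t+\sigma$ by
\[
-\sigma E^\ep+o(\sigma)+\int_{\ell^\ep(t)}^{\ell^\ep(t+\sigma)}\big(G^\ep(l+\delta)-G^\ep(l-\delta)\big)\,dl .
\]
Dividing by $\sigma$ and letting $\sigma\to0$ gives \eqref{power}. \qed

\section{Power balance around the tip in the local limit}\label{s:tip}

We prove the two limits in \eqref{twolimits}. Together with \eqref{power} they give Proposition \ref{p:tip}.

\emph{The advected energy.} Let $x_1^\ep$ be any sequence tending to $\ell^0\pm\delta$. By Hypothesis \ref{h4} and bounded convergence, the contribution of $T^\ep$ and of the regular bonds to $G^\ep(x_1^\ep)$ tends to the integral of $T^0+W^0$ over the corresponding side of $\Gamma^0$. Near the right side all bonds are regular.

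Near the left side, fix $\xi$. The bond is irregular for $x_2$ in an interval of length $\ep|\xi_2|+2\kappa_\ep$, and always $0\le\Phi^\ep\le C^+/r$. It meets $C^\ep(t)$ for $x_2$ in a subinterval of length $\ep|\xi_2|$. There $\Phi^\ep=C^+/r$, provided $\ep|\xi_2|\ge\kappa_\ep$. So the contribution of the irregular bonds lies between
\[
C^+\int_B\frac{\ep|\xi_2|-\kappa_\ep}r\,dm\qquad\text{and}\qquad C^+\int_B\frac{\ep|\xi_2|+2\kappa_\ep}r\,dm .
\]
By \eqref{tough} both bounds equal $\Gc+O(\kappa_\ep/\ep)$. Since the sequences $x_1^\ep$ were arbitrary, the same limits hold for the Lebesgue values of $G^\ep$ at $\ell^\ep\pm\delta$. As $n_1=-1$ on the left side, the first limit follows.

\emph{The flux.} For fixed $\xi$ and any integrable $f$,
\begin{equation}\label{noll}
\int f(x)\,\frac{\chi(x+\ep\xi)-\chi(x)}r\,dx=-\int_{\Gamma^\ep}\int_0^1f(z-\theta\ep\xi)\,(e\cdot n)\,d\theta\,ds(z).
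\end{equation}
For smooth $f$ this follows by differentiating $\int_{P^\ep}f(z-\theta\ep\xi)\,dz$ in $\theta$ and applying the divergence theorem. It extends to $L^1$ by density, since each side of $\Gamma^\ep$ sweeps out a parallelogram with Jacobian $r|e\cdot n|$. Taking $f=p^\ep(\cdot,\xi)$ gives the exact formula
\[
E^\ep=-\int_{\Gamma^\ep}\int_B\int_0^1p^\ep(z-\theta\ep\xi,\xi)\,(e\cdot n)\,d\theta\,dm\,ds(z).
\]
By \eqref{a} we have $|p^\ep|\le Cr^{-1/2}$ here, so the points with $|z_2|\le2\ep$ contribute $O(\sqrt\ep)$. At all other points the bond, which passes through $z$, is regular, and $p^\ep$ is bounded. Translate $\Gamma^\ep$ onto $\Gamma^0$. For $z_2\ne0$ the integrand then tends to
\[
2h'(0)\,(\E u^0(z)e\cdot e)\,(\dot u^0(z)\cdot e)\,(e\cdot n).
\]
By \eqref{moduli} its integral over $B$ is $\CC\E u^0n\cdot\dot u^0$. Bounded convergence gives the second limit. \qed

\section{Relation to the statements of Lipton and Jha}\label{s:compare}

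\emph{Conclusions.} Propositions \ref{p:conv} and \ref{p:jump} contain Propositions 3 and 2 of \cite{LJ}. The test fields of their Proposition 4 lie in $H^1(D)$. Those of their Proposition 5 are defined on a rectangle with one side on a face of $K(\ell^0(t)-\beta)$, and they vanish on the other three sides. Extended by zero, they lie in $H^1(D\setminus K(\ell^0(t)-\beta))$. So Proposition \ref{p:mom} contains both, and it holds at every time. Reversal of bonds turns \eqref{flux} into the integral of $2p^\ep/r$ over $x\notin P^\ep$, $y\in P^\ep$, which is the flux used in \cite{LJ}. Thus Propositions \ref{p:power} and \ref{p:tip} give their Propositions 6 and 7.

\emph{Hypotheses \ref{h1}--\ref{h3}.} In \cite{LJ} the bonds that meet $C^\ep(t)$ have failed and all others are subcritical; see Definition 1, Hypotheses 1 and 2, and the sentence after Hypothesis 3 there. This gives our Hypotheses \ref{h1} and \ref{h2} with $\eta_\ep=\ep$ and $\kappa_\ep=0$. The first inequality of their Hypothesis 3 is imposed on $SZ^{\ep/2}$, which we read as the zone of half-width $\ep/2$ about the center line. It gives our Hypothesis \ref{h3}. Their second inequality, a uniform lower bound on the jump of $u^0$, is not used.

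\emph{Hypothesis \ref{h4}.} Proposition 7 of \cite{LJ} assumes $V^\ep\to V$ and uniform convergence of velocities and strains away from the tip. For strains this necessarily refers to bonds missing $C^\ep(t)$. The boundedness and continuity that we have made explicit then follow, as we now check.

Fix $\ep$ and a point $x$ off the axis. Let $|x'-x|=\sigma$ be small, and join $x$ and $x'$ to $z=x+Le$. The directions of the two bonds differ by at most $2\sigma/L$. Take $L=\sqrt\sigma$. Both bonds are subcritical and $u^\ep$ is bounded, so $|(u^\ep(x)-u^\ep(x'))\cdot e|\le C\sigma^{1/4}$ for every $e$. Thus $u^\ep(t)$ is continuous off the axis.

For this $\ep$ the acceleration is bounded, by \eqref{motion} and \eqref{a}. So $\dot u^\ep$ is a uniform limit of difference quotients in time, and it too is bounded and continuous off the axis. The same holds for its uniform limit $\dot u^0$ near $\Gamma^0$, and for $W^\ep$ by dominated convergence. In particular the contour integral in \eqref{power} is always defined.

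Finally, let $\omega_\ep\to0$ be the uniform error in the strains near $\Gamma^0$. Bonds of length $\ep/2$ pointing away from the axis, for one fixed $\ep$, show that $\E u^0$ is bounded there. Hence the strains of regular bonds are uniformly bounded. Reversal of a bond gives $|(\E u^0(x)-\E u^0(z))e\cdot e|\le2\omega_\ep$. The construction above with $L=\ep/2$ then yields
\[
\limsup_{x'\to x}|(\E u^0(x)-\E u^0(x'))e\cdot e|\le4\omega_\ep
\]
for all small $\ep$. So $\E u^0$ is continuous off the axis near $\Gamma^0$.

\begin{remark}
The tolerances $\eta_\ep$ and $\kappa_\ep$ are included because the sharp dichotomy is too rigid if it is required of every bond. For any displacement and any rectangle, the sum of $r^2S^\ep$ over the two diagonals equals its sum over the four sides. Center a rectangle of small width $L<\ep$ on the center line, and let its height tend to zero. Failed diagonals and subcritical horizontal sides would give $2r^+L^{3/2}\le2r^cL^{3/2}$, which is false. Hypothesis \ref{h2} with $\kappa_\ep>0$ exempts such nearly horizontal bonds. None of our proofs uses this observation.
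\end{remark}

\section{Conclusions}\label{s:concl}

The limit equations for the notched plate follow from the force bound \eqref{force}, an interior Fourier estimate and the flux identity \eqref{noll}. The wave equation and the traction conditions form a single variational identity that is valid at every time. The remainder in the limiting power balance is identified as the bulk energy advected through the contour. As in \cite{LJ}, the results are conditional. The structure of the failure zone, the convergence near the contour and the vanishing rate of internal energy used in \eqref{kinetic} are assumed, and are not derived from the loading.

\end{document}
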